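\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\srb}{\mu_{\mathrm{SRB}}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\medskip\noindent\textsc{#1.}}

\begin{document}

\title[Condensation on attractors]{Condensation on attractors in Fokker--Planck equations with nonlinear drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
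We consider the Fokker--Planck equation for bosons with nonlinearity $f(1+f^\gamma)$ and a confining field which need not be a gradient. If the attractor $\Lambda$ of the field is hyperbolic and $d\le3$, we prove that all solutions are global if and only if $\dist(\cdot,\Lambda)^{-2/\gamma}$ is not integrable. The critical exponent is therefore $2/(d-\dim\Lambda)$, where $\dim\Lambda$ is the box dimension. Above it, and in any dimension, all but a bounded amount of mass condenses in finite time, and the condensate is a multiple of the Sinai--Ruelle--Bowen measure. For an arbitrary field we prove condensation under a condition on the Lyapunov dimension, which applies to the Lorenz system.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns blow-up and condensation for nonnegative solutions of
\begin{equation}\label{eq:main}
\partial_t f=\Delta f-\dive\big(b(x)\,f(1+f^\gamma)\big),\qquad\gamma>0,
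\end{equation}
on a bounded smooth domain $\Omega\subset\R^d$, $d\ge2$, with zero flux through the boundary. The field $b$ is smooth and points into $\Omega$ along $\partial\Omega$. We do not assume that it is a gradient.

For $b(x)=-x$ and $\gamma=1$, equation \eqref{eq:main} on the whole space is the model of Kaniadakis and Quarati \cite{KQ} for bosons in a heat bath. More generally, if $b=-\nabla U$ with $\min U=0$, the steady states are the Bose--Einstein distributions
\[
\big(e^{\gamma(U+\lambda)}-1\big)^{-1/\gamma},\qquad\lambda>0 .
\]
Their masses remain bounded as $\lambda\to0$ exactly when $U^{-1/\gamma}$ is integrable near the minima of $U$. This is Einstein's criterion for a finite \emph{critical mass}. For a quadratic potential it reads $\gamma>2/d$, and the minimisers of the free energy then place the excess mass in a Dirac delta \cite{BGT}.

Much work has gone into showing that the dynamics produces this condensate when $b(x)=-x$. Toscani \cite{To} proved finite time blow-up for $d=3$, $\gamma=1$ and large data. Carrillo, Di Francesco and Toscani \cite{CDT}, whose paper is our starting point, removed the diffusion and followed one dimensional solutions beyond blow-up, as all their mass falls into the origin. With diffusion, global regularity for $d=2$, $\gamma=1$ is due to Ca\~nizo, Carrillo, Lauren\c cot and Rosado \cite{CCLR}. Condensation and relaxation for $d=1$, $\gamma>2$ were proved by Carrillo, Hopf and Rodrigo \cite{CHR}. Hopf \cite{Ho} constructed measure solutions in higher dimensions and proved their relaxation for radial data.

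These results rest on explicit steady states, on the free energy or on symmetry, all of which are lost for a general field. The known theorems for general fields depend only on the regularity of $b$. Bianchini and Leccese \cite{BL} found critical exponents for classes of fields on the line. Buccheri, Farroni and Zecca \cite{BFZ} obtained global solutions for bounded fields and $\gamma\le1/d$, and observed that the existing methods for condensation do not seem to extend to such fields. Physically, a non-gradient field describes a Bose gas without detailed balance. It has no ground state, and the problem of which states it occupies macroscopically is known, for finitely many levels, as Bose selection \cite{VWKE}. We therefore ask for which $\gamma$ a given field produces a condensate, and what the condensate is.

The answers are expressed through the flow $\phi_s$ of $\dot x=b(x)$ and its attractor $\Lambda=\bigcap_{s\ge0}\phi_s(\Ob)$. Suppose that $\Lambda$ is hyperbolic; it may be a sink, a limit cycle or a strange attractor. Write $\dim\Lambda$ for its upper box dimension. Our main result, Theorem \ref{thm:criterion}, states that if $d\le3$, or if $d$ is arbitrary and $\dim\Lambda<3$, then
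\begin{equation}\label{eq:criterion}
\text{all solutions of \eqref{eq:main} are global}\quad\Longleftrightarrow\quad\int_\Omega\dist(x,\Lambda)^{-2/\gamma}\,dx=+\infty .
\end{equation}
The critical exponent is thus
\begin{equation}\label{eq:gammac}
\gamma_c=\frac{2}{d-\dim\Lambda},
\end{equation}
and \eqref{eq:criterion} also decides the case $\gamma=\gamma_c$. When the integral diverges, every solution converges exponentially to a steady state. When it converges, solutions continue past blow-up as measures, and the mass outside $\Lambda$ is at most $C(1+t^{-1/\gamma})$, whatever the initial datum (Theorem \ref{thm:condensation}). For $\gamma>\gamma_c$ the condensate is, at every time, a multiple of the Sinai--Ruelle--Bowen (SRB) measure of $\Lambda$ (Theorem \ref{thm:srb}). The last two statements hold in every dimension. Without hyperbolicity we still obtain condensation on an invariant measure, provided the Lyapunov dimension replaces $\dim\Lambda$ in \eqref{eq:gammac}.

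Condensation follows from a localised form of the virial argument of \cite{To}, once a suitable Lyapunov function has been constructed. The converse is harder. As in \cite{CHR,Ho}, we start from a Lipschitz bound in time. It shows that at each instant $w=f(1+f^\gamma)$ is a steady state, up to an error bounded in $L^1$, of a \emph{fast diffusion} equation with the \emph{linear} drift $b$. If the solution is unbounded, then $w$ accumulates infinite mass on an invariant set $S$. This is a strong singularity in the sense of Chasseigne and V\'azquez \cite{CV}, and it forces $f$ to be of size $\dist(\cdot,S)^{-2/\gamma}$ nearby. The main point is that $S$ cannot be a thin part of the attractor, such as an unstable periodic orbit. To prove this we let the flow stretch an ellipsoidal Barenblatt profile along the unstable direction, and compare the result with a local mass estimate of Herrero--Pierre type \cite{HP}. The identification of the condensate is related to the stochastic stability of SRB measures, due to Kifer \cite{Ki} and Young \cite{Yo}. We need a version for measures which are only approximately stationary.

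Section \ref{sec:general} contains the estimates which hold for every field. Section \ref{sec:measure} constructs measure solutions and proves condensation. Section \ref{sec:hyperbolic} identifies the condensate, and Section \ref{sec:global} proves global existence. In Section \ref{sec:asymptotic} we deduce \eqref{eq:criterion} and list what remains open, in particular the uniqueness of the continuation past blow-up.

\section{The case of a general drift}\label{sec:general}

From now on $\Omega$ is bounded, connected and smooth, with outer normal $\nn$, and $b\in C_c^\infty(\R^d;\R^d)$ satisfies $b\cdot\nn<0$ on $\partial\Omega$. Then $\Lambda$ is a compact invariant subset of $\Omega$. We write $|E|$ for Lebesgue measure and set
\begin{gather*}
\delta=\dist(\cdot,\Lambda),\qquad h(u)=u(1+u^\gamma),\qquad\theta=\frac1{1+\gamma},\\
\A u=-\Delta u+\dive(b\,h(u)),\qquad\B u=(\nabla u-b\,h(u))\cdot\nn .
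\end{gather*}
The problem is $\partial_tf+\A f=0$ in $\Omega$ and $\B f=0$ on $\partial\Omega$, with a datum $0\le f_I\in C(\Ob)$ of mass $M>0$. By standard parabolic theory \cite{Am,LSU} it has a unique classical solution on a maximal interval $[0,T^*)$. This solution has mass $M$, is smooth and positive for $t>0$, and is unbounded if $T^*<\infty$.

Following Hopf \cite{Ho}, we approximate $h$ by functions of linear growth. For large $N$ let
\[
\eps=1/h'(N),\qquad h_N(u)=h(\min\{u,N\})+\eps^{-1}(u-N)_+ .
\]
Let $f^N$ be the global solution with $h_N$ in place of $h$, and let $w^N=h_N(f^N)$. The values $N=\infty$, $\eps=0$ refer to the classical solution on $[0,T^*)$.

For nonnegative $u,v\in C^{1,1}$ we have Kato's inequality
\begin{equation}\label{eq:kato}
-\Delta(u-v)_++\dive\big(b\,(h(u)-h(v))_+\big)\le\mathbf 1_{\{u>v\}}(\A u-\A v)
\end{equation}
in distributions, and its integrated form
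\begin{equation}\label{eq:kato2}
\int_{\{u>v\}}(\A u-\A v)\ge0\qquad\text{if }\B u\le\B v\text{ on }\partial\Omega .
\end{equation}
Both hold for $h_N$ too, so the evolutions preserve order and contract $L^1$ distances. Fix $t_0\in(0,T^*)$. For large $N$, the function $f^N$ equals the classical solution until after $t_0$. Comparing it with its time translates gives
\begin{equation}\label{eq:lip}
\|\partial_tf^N(t)\|_1\le L:=\|\partial_tf(t_0)\|_1\qquad\text{for }t\ge t_0 .
\end{equation}
Duhamel's formula for the Neumann heat kernel gives, for $0<s\le1$ and $d<q\le\infty$,
\begin{equation}\label{eq:duhamel}
\|f^N(t+s)\|_\infty\le\min\{\|f^N(t)\|_\infty,CMs^{-d/2}\}+Cs^{\frac12-\frac d{2q}}\sup_{[t,t+s]}\|w^N\|_q .
\end{equation}
For finite $N$ we take $q=\infty$ and $s\le c\eps^2$, and use $w^N\le f^N/\eps$, to get
\begin{equation}\label{eq:crude}
\|f^N(t)\|_\infty\le C\eps^{-d}\qquad\text{for all }t\ge0 .
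\end{equation}

We fix a cut-off $\zeta$ which equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$, with $\zeta'(s)$ proportional to $[(s-1)(2-s)]_+^m$. We take $m$ so large that
\begin{equation}\label{eq:zeta}
\zeta'+|\zeta''|\le C\min\{\zeta',1-\zeta\}^\theta .
\end{equation}
The following notion replaces the potential.

\begin{defin}[Energies]
An \emph{energy} is a function $0\le V\in C^{1,1}(\Ob)$ with $\{V=0\}=\Lambda$ such that, for some $c,C>0$,
\[
b\cdot\nabla V\le-cV\ \text{ and }\ |\nabla V|^2\le CV\ \text{ in }\Omega,\qquad\partial_\nn V\ge0\ \text{ on }\partial\Omega .
\]
\end{defin}

\begin{lemma}[Construction of energies]\label{lem:energy}
An energy always exists. Moreover, let $W\ge0$ have bounded second derivatives on $\R^d$ and satisfy $W\circ\phi_T\le W/2$ on $\Ob$ for some $T>0$. Then there is an energy $V$ such that $V^{-p}\in L^1(\Omega)$ for every $p>0$ for which $W^{-p}\in L^1(\Omega)$.
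\end{lemma}

\begin{proof}
Let $\tau(x)$ be the time elapsed since the orbit of $x\in\Ob\setminus\Lambda$ crossed $\partial\Omega$. By transversality $\tau$ is smooth, with $b\cdot\nabla\tau=1$ and $|\nabla\tau|+|D^2\tau|\le Ce^{C\tau}$, and it tends to infinity at $\Lambda$. Hence for large $k$ the function $e^{-k\tau}$, extended by zero, is an energy with strictly positive normal derivative.

Let $V_0=\int_0^T2^{s/T}\,W\circ\phi_s\,ds$. Then
\[
b\cdot\nabla V_0=2W\circ\phi_T-W-\frac{\log2}TV_0\le-\frac{\log2}TV_0 .
\]
Since $W\ge0$ we have $|\nabla W|^2\le CW$, and so $|\nabla V_0|^2\le CV_0$. Jensen's inequality gives $\int_\Omega V_0^{-p}\le C\int_\Omega W^{-p}$. We take $V=V_0+Ae^{-k\tau}$ with $A$ large.
\end{proof}

For a matrix with singular values $\alpha_1\ge\dots\ge\alpha_d$, and for $0<q<d$ with integer part $k$, let $\omega_q=\alpha_1\cdots\alpha_k\,\alpha_{k+1}^{q-k}$. The \emph{Lyapunov dimension} $\dim_L\Lambda$ is the infimum of those $q$ for which $\sup_\Lambda\omega_q(D\phi_T)<1$ for some $T>0$, and it equals $d$ if there are none. The next proof adapts the covering arguments of Douady and Oesterl\'e \cite{DO} and Hunt \cite{Hu}.

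\begin{lemma}[Energies and Lyapunov dimension]\label{lem:lyap}
If $0<2p<d-\dim_L\Lambda$, there is an energy with $V^{-p}\in L^1(\Omega)$.
\end{lemma}

\begin{proof}
Choose $q$ as in the definition, and $\eta>0$, with $(2+\eta)p<d-q$. Since $\omega_q$ is submultiplicative and $\Lambda$ attracts $\Ob$ uniformly, $\omega_q(D\phi_T)\le Ce^{-cT}$ on $\Ob$. For large $T$, the set $\Ob$ is therefore partitioned by
\[
X_i=\{x:\ 1\le2^i\alpha_{k+1}(D\phi_T(x))<2\},\qquad1\le i\le CT .
\]
Put $U_j=\Ob$ for $j\le j_0$. For $j>j_0$ put
\[
G_j=\bigcup_i\phi_T(U_{j-i}\cap X_i),\qquad U_j=\{x\in\Ob:\ \dist(x,G_j)<2^{-j}\}.
\]
By induction the sets $U_j$ decrease. It follows that $\phi_T(U_j)\subset G_{j+1}$ for $j\ge j_0$.

Let $n_j$ be the least number of balls of radius $2^{-j}$ which cover $U_j$. Then $U_{j-i}\cap X_i$ is covered by $n_{j-i}$ balls of radius $2^{1+i-j}$ centred in $X_i$. If $j_0$ is large, depending on $T$, the image of such a ball lies within $2^{-j}$ of an ellipsoid with semiaxes $2^{1+i-j}\alpha_l$. The $2^{-j}$-neighbourhood of the image is thus covered by $C\prod_l\max\{1,2^i\alpha_l\}\le C2^{iq}\omega_q$ balls of radius $2^{-j}$, with $C$ independent of $T$. Hence
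\[
2^{-jq}n_j\le CTe^{-cT}\max_i2^{-(j-i)q}n_{j-i}.
\]
Fixing $T$ large we obtain $n_j\le C2^{jq}$, and so $|U_j|\le C2^{-j(d-q)}$.

Choose $0\le\chi_j\le1$, equal to $0$ on $G_j$ and to $1$ outside its $2^{-j}$-neighbourhood, with $|D^2\chi_j|\le C4^j$. On $\Ob$ we have $\chi_{j_0+1}\circ\phi_T=0$ and $\chi_{j+1}\circ\phi_T\le\chi_j$. So Lemma \ref{lem:energy} applies to $W=\sum_{j>j_0}2^{-(2+\eta)j}\chi_j$. Since $W\ge2^{-(2+\eta)j}$ on $\Ob\setminus U_j$, the function $W^{-p}$ is integrable.
\end{proof}

\begin{lemma}[Blow-up occurs only on the attractor]\label{lem:barrier}
Let $V$ be an energy. There are $A,p>0$ such that $w^N(t)\le AV^{-p}$ for all times and all large $N\le\infty$.
\end{lemma}

\begin{proof}
Let $\bar w=AV^{-p}$ and $\bar f=h_N^{-1}(\bar w)$. Take $p\ge d+1+1/\gamma$ so large that $\dive(b\bar w)\ge\bar w$. Since $h_N^{-1}$ is concave,
\[
\Delta\bar f\le\frac{C_p\bar w}{Vh_N'(\bar f)},\qquad h_N'(\bar f)\ge\min\{c\,\bar w^{1-\theta},\eps^{-1}\}.
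\]
As $p(1-\theta)\ge1$, for large $A$ the function $\bar f$ is a supersolution wherever $V\ge C_p\eps$. On $\partial\Omega$ we have $(\nabla\bar f-b\bar w)\cdot\nn\ge\bar w\,(c-C/h_N'(\bar f))\ge0$ for large $A$ and $N$. Where $V<C_p\eps$, the inequality $w^N<\bar w$ follows from \eqref{eq:crude} if $A$ is large. Finally $\bar f\ge f_I$ for large $A$, and \eqref{eq:kato2} shows that $\int(f^N-\bar f)_+$ does not increase.
\end{proof}

\section{Measure solutions}\label{sec:measure}

\begin{defin}[Measure solutions]
A curve $(\mu_t)_{t\ge0}$ of measures on $\Ob$ is a \emph{measure solution} with datum $f_I$ if there is a sequence $N\to\infty$ along which $f^N(t)\,dx\rightharpoonup\mu_t$ for every $t\ge0$.
\end{defin}

By \eqref{eq:lip} and the Arzel\`a--Ascoli theorem, measure solutions exist. They have mass $M$, agree with the classical solution on $[0,T^*)$, and are Lipschitz in total variation on $[t_0,\infty)$.

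\begin{thm}[Finite time condensation]\label{thm:condensation}
Assume that there is an energy with $V^{-1/\gamma}\in L^1(\Omega)$. This holds whenever $\gamma(d-\dim_L\Lambda)>2$. Then $|\Lambda|=0$, and every measure solution has the form $\mu_t=f(t)\,dx+\nu_t$, with the following properties.
\begin{itemize}
\item[(Reg)] $f$ solves the equation and the boundary condition classically on $\Ob\setminus\Lambda$, for $t>0$.
\item[(Inv)] For every $t$, the measure $\nu_t$ is supported in $\Lambda$ and invariant under $\phi_s$.
\item[(Con)] There is $C_0=C_0(\Omega,b,\gamma)$ such that $\nu_t(\Lambda)\ge M-C_0(1+t^{-1/\gamma})$ for all $t>0$.
\end{itemize}
In particular, every classical solution of mass $M>C_0$ blows up, and $T^*\le(M/C_0-1)^{-\gamma}$.
\end{thm}

\begin{proof}
The sufficient condition is Lemma \ref{lem:lyap}. The set $\Lambda$ is null because $V$ vanishes there.

\step{Step 1: the regular part} By Lemma \ref{lem:barrier}, the $f^N$ are uniformly bounded on each compact subset of $\Ob\setminus\Lambda$, and they solve \eqref{eq:main} there for large $N$. By parabolic estimates they converge locally uniformly to a function $f$ satisfying (Reg). The remainder $\nu_t=\mu_t-f(t)\,dx$ is a nonnegative measure on $\Lambda$.

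\step{Step 2: invariance} Fix $t\ge t_0$. Testing the equation with $V$ and using \eqref{eq:lip}, we find
\begin{equation}\label{eq:virial}
c\int w^NV\le\int f^N\Delta V-\int V\,\partial_tf^N\le C(M+L).
\end{equation}
H\"older's inequality gives $\int_E\min\{f^N,N\}\le C(\int_EV^{-1/\gamma})^{1-\theta}$ for every measurable $E$. Hence $\min\{f^N,N\}\to f$ in $L^1$, and
\begin{equation}\label{eq:excess}
(f^N(t)-N)_+\,dx\rightharpoonup\nu_t .
\end{equation}
The functions $\eps h(\min\{f^N,N\})\le\min\{f^N,N\}$ are equi-integrable and tend to zero almost everywhere. Thus $\eps w^N\rightharpoonup\nu_t$ as well. Multiplying the equation by $\eps$ and passing to the limit gives $\dive(b\nu_t)=0$, which is (Inv).

\step{Step 3: the mass outside the attractor} Let $0<t\le1$. For $0\le s<t$ set
\[
\kappa=t^{-1}\max V,\qquad\rho=\kappa(t-s),\qquad\varphi(s)=\zeta(V/\rho).
\]
Then $\varphi(0)=0$, each $\varphi(s)$ vanishes near $\Lambda$, and $\partial_\nn\varphi\ge0$. By (Reg), \eqref{eq:zeta} and Young's inequality,
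\begin{align*}
\frac d{ds}\int f\varphi&\le\int\big[f(\partial_s\varphi+\Delta\varphi)+h(f)\,b\cdot\nabla\varphi\big]\\
&\le\int\Big[C\,\frac{1+\kappa}\rho\,f\,(\zeta')^\theta-cf^{1+\gamma}\zeta'\Big]
\le C\Big(\frac{1+\kappa}\rho\Big)^{1+1/\gamma}|\{\rho<V<2\rho\}| .
\end{align*}
As $s\to t$ we have $\varphi\to1$ off $\Lambda$. Integrating and using Fatou's lemma,
\[
\int f(t)\le C\,\frac{(1+\kappa)^{1+1/\gamma}}{\kappa}\int V^{-1/\gamma}\le C_0\,t^{-1/\gamma}.
\]
For $t>1$ we argue in the same way on $[t-1,t]$. This proves (Con). The bound on $T^*$ follows because $\nu_t=0$ for $t<T^*$.
\end{proof}

The term $t^{-1/\gamma}$ is the decay rate of the uncondensed mass in the explicit solution without diffusion of \cite{CDT}.

\begin{example}[The Lorenz field]
Let $b=(10(x_2-x_1),\,28x_1-x_2-x_1x_3,\,x_1x_2-\tfrac83x_3)$ on a large ball centred at $(0,0,38)$. Leonov's estimate \cite{LKKK} states that $\dim_L\Lambda\le3-82/(33+3\sqrt{1201})$. Hence Theorem \ref{thm:condensation} applies for $\gamma>3(11+\sqrt{1201})/41\approx3.341$.
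\end{example}

\section{The hyperbolic case}\label{sec:hyperbolic}

We call $\Lambda$ \emph{hyperbolic} in two situations. In the first it is a single linearly stable equilibrium (a sink). In the second it contains no equilibrium, has a dense forward orbit, and carries a continuous invariant splitting $\R^d=E^s\oplus\R b\oplus E^u$, with $E^s$ exponentially contracted and $E^u$ exponentially expanded by $D\phi_s$. If $E^u=0$, then $\Lambda$ is a limit cycle. For a sink or a limit cycle, $\srb$ denotes the only invariant probability measure. In the other cases we use the following classical facts \cite{BR,FH}.
\begin{itemize}
\item[(H1)] The strong unstable manifolds of points of $\Lambda$ are smooth, lie in $\Lambda$, and vary continuously in $C^1$ on compact pieces. The bundle $E^u$ is H\"older continuous. The weak stable manifolds through any open unstable disc fill an open set.
\item[(H2)] Let $j=\frac d{ds}\big|_{s=0}\log\det(D\phi_s|_{E^u})$. The entropy of an invariant probability measure $\nu$ on $\Lambda$ is upper semicontinuous in $\nu$ and is at most $\int j\,d\nu$. Equality holds for exactly one measure, $\srb$.
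\end{itemize}
The measure $\srb$ gives the time averages along Lebesgue almost every orbit in $\Omega$.

By transversality, a point $x$ near $\Lambda$ can be written as $x'+v$, where $x'\in\Lambda$ lies on the weak unstable manifold of the nearest point, $v\in E^s(x')$ and $|v|\le C\delta(x)$. It follows that $\delta\circ\phi_s\le Ce^{-cs}\delta$ on $\Ob$. We can therefore apply Lemma \ref{lem:energy} to the square of the regularised distance to $\Lambda$ \cite[Chapter VI]{St}. This gives an energy such that
\begin{equation}\label{eq:hypenergy}
\delta^{-2p}\in L^1(\Omega)\quad\Longrightarrow\quad V^{-p}\in L^1(\Omega).
\end{equation}
By the definition of the upper box dimension, $\delta^{-a}$ is integrable if $a<d-\dim\Lambda$, and is not if $a>d-\dim\Lambda$.

The next lemma is a large deviation bound for perturbed orbits, in the spirit of the volume lemma of \cite{BR}.

\begin{lemma}[Perturbed orbits]\label{lem:ld}
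Let $\Lambda$ be hyperbolic with $E^u\ne0$, and let $\psi\in C_c^\infty(\R^d)$ satisfy $\int\psi\,d\srb<0$. There are $\rho_1,\kappa,C>0$ and $k\in\mathbb N$ with the following property. Let $T\in k\mathbb N$, and let $\beta:[0,T]\to\R^d$ be continuous, with $\beta(0)=0$ and $|\beta|\le\rho_1$. Then the solutions of $X_s(x)=x+\int_0^sb(X_{s'}(x))\,ds'+\beta(s)$ satisfy
\[
\Big|\Big\{x:\ \delta(x)<\rho_1,\ \int_0^T\psi(X_s(x))\,ds\ge0\Big\}\Big|\le Ce^{-\kappa T}.
\]
\end{lemma}

\begin{proof}
The topological pressure of $a\psi-j$ is negative for small $a>0$. Otherwise, by (H2), its equilibrium states would give $\psi$ a nonnegative integral and converge to $\srb$ along a sequence $a\to0$. After rescaling $\psi$, we may assume that the pressure of $\psi-j$ is less than $-3\kappa$, with $\kappa>0$. For each $\rho>0$ and all large $k$, a maximal $(k,\rho)$-separated set $Z\subset\Lambda$ then satisfies
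\begin{equation}\label{eq:pressure}
\sum_{z\in Z}\exp\int_0^k(\psi-j)(\phi_sz)\,ds\le e^{-3\kappa k}.
\end{equation}
We choose $\rho$ small, then $k$ large, and then $\rho_1$ small. Since $\delta\circ\phi_k\le\delta/2$, the perturbed orbits stay within $C_k\rho_1$ of $\Lambda$. On each interval $[ik,(i+1)k]$ they therefore stay within $2\rho$ of the orbit segment of some $z_i\in Z$. Fix a sequence $(z_i)$. Let $\xi(s)$ be the concatenation of its segments, and let $G$ be the set of points $x$ which follow it. If $G\neq\emptyset$, the jumps of $\xi$ are at most $4\rho$. We claim that
\begin{equation}\label{eq:volume}
|G|\le C\exp\Big(\kappa T-\int_0^Tj(\xi(s))\,ds\Big).
\end{equation}

Let $\pi$ be the projection onto $E^u(\xi(T))$ along $E^s\oplus\R b$. Let $Y$ be the fundamental matrix of any system $\dot y=A(s)y$ with $|A(s)-Db(\xi(s))|\le C\rho$. In an adapted norm, narrow cones around $E^u$ are mapped strictly into each other by $D\phi_1$. For small $\rho$ they are therefore preserved by the unit time steps of $Y$. On planes in these cones, each step multiplies volume by nearly $\det(D\phi_1|_{E^u})$. Hence, for small $\rho$,
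\begin{equation}\label{eq:det}
\big|\det\big(\pi Y(T)|_{E^u(\xi(0))}\big)\big|\ge c\exp\Big(\int_0^Tj(\xi(s))\,ds-\kappa T\Big).
\end{equation}
Let $P$ be an affine plane parallel to $E^u(\xi(0))$. With $A(s)=Db(X_s(x))$, inequality \eqref{eq:det} bounds the Jacobian of $\pi X_T|_P$ from below on $G\cap P$. With $A(s)$ equal to the mean of $Db$ on the segment $[X_s(x),X_s(x')]$, it shows that $\pi X_T$ is injective on $G\cap P$. The image is bounded, so the area formula and Fubini's theorem give \eqref{eq:volume}.

For small $\rho$, the set $G$ can meet the set in the statement only if $\int_0^T\psi(\xi)\,ds+\kappa T\ge0$. We multiply the right side of \eqref{eq:volume} by the exponential of this quantity and sum over all sequences. By \eqref{eq:pressure} the sum is at most $Ce^{-\kappa T}$.
\end{proof}

\begin{thm}[The condensate is the SRB measure]\label{thm:srb}
Let $\Lambda$ be hyperbolic and $\gamma(d-\dim\Lambda)>2$. Then Theorem \ref{thm:condensation} applies, and every measure solution has the form
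\[
\mu_t=f(t)\,dx+m(t)\,\srb\qquad\text{for all }t\ge0,
\]
where $m$ is Lipschitz and $m(t)\ge M-C_0(1+t^{-1/\gamma})$.
\end{thm}

\begin{proof}
By \eqref{eq:hypenergy} there is an energy with $V^{-p}\in L^1$ for some $p>1/\gamma$. We only have to identify $\nu_t$ for $t\ge t_0$, and by (Inv) we may assume that $E^u\ne0$.

\step{Step 1: a linear equation} Let $u=(f^N(t)-N)_+$. By Lemma \ref{lem:barrier}, its support shrinks to $\Lambda$ as $N\to\infty$. By \eqref{eq:kato},
\[
R_N:=-\eps\Delta u+\dive(bu)\le\eps|\partial_tf^N|+CN\mathbf 1_{\{f^N>N\}},
\]
where we used $\eps h(N)\le N$. The distribution $R_N$ has compact support and zero integral. It is therefore a measure of total variation at most $2\eps L+CN|\{f^N>N\}|$. Choose $1/p<a<\gamma$. By \eqref{eq:virial},
\[
N|\{f^N>N\}|\le N|\{V<N^{-a}\}|+N^{a-\gamma}\int w^NV\le C\,(N^{1-ap}+N^{a-\gamma}).
\]
Hence $\|R_N\|\le C\eps^c$ for some $c>0$.

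\step{Step 2: averaging} Let $\psi$ be as in Lemma \ref{lem:ld}, and let $\beta$ be $\sqrt{2\eps}$ times a Brownian motion. Then $P_s\psi(x)=\mathbb E\,\psi(X_s(x))$ has generator $\eps\Delta+b\cdot\nabla$, and so $\big|\frac d{ds}\int u\,P_s\psi\big|\le\|R_N\|\,\|\psi\|_\infty$. Take $T\in k\mathbb N$ of order $(\log\eps)^2$. By Lemma \ref{lem:ld} and \eqref{eq:crude},
\begin{align*}
\int u\psi&\le\mathbb E\int u(x)\,\frac1T\int_0^T\psi(X_s(x))\,ds\,dx+CT\eps^c\\
&\le C\eps^{-d}e^{-\kappa T}+C\,\mathbb P\Big(\max_{[0,T]}|\beta|>\rho_1\Big)+CT\eps^c .
\end{align*}
The last line tends to zero. By \eqref{eq:excess}, $\int\psi\,d\nu_t\le0$ whenever $\int\psi\,d\srb<0$. This forces $\nu_t$ to be a multiple of $\srb$.
\end{proof}

\section{Global existence of classical solutions}\label{sec:global}

In this section $\Lambda$ is hyperbolic. The truncated problem is not used, and $N\ge1$ denotes an arbitrary level. Let $n=d$ if $\Lambda$ is a sink and $n=d-1$ otherwise, and put
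\[
\sigma=2+\frac2\gamma-n .
\]
Fix a compact neighbourhood $U\subset\Omega$ of $\Lambda$. We first show that the drift spreads level sets along orbits, which lowers the effective dimension from $d$ to $n$.

\begin{lemma}[Level sets]\label{lem:level}
There are constants $C,C_1$ with the following property. Let $0\le u\in C^2(\Ob)$ satisfy $\B u=0$ and $\|\A u\|_1+\|h(u)\|_1\le\Phi$. Then
\begin{equation}\label{eq:dirichlet}
\int_{\{N<u<2N\}}|\nabla u|^2\le CN\Phi .
\end{equation}
If moreover $C_1N^{-\gamma}\le\rho\le1/C_1$ and $\rho^nN^{1+\gamma}\ge C_1\Phi$, then
\begin{equation}\label{eq:poincare}
N^2\,|\{u>2N\}\cap U|\le C\rho^2\int_{\{N<u<2N\}}|\nabla u|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Test $\A u$ with $\beta(u)=\min\{(u-N)_+,N\}$. The drift contributes $\int b\cdot\nabla H(u)$, where $H(u)=\int_0^uh\beta'\le Nh(u)$. Since $b\cdot\nn<0$, this term is at most $C\int H(u)$. This proves \eqref{eq:dirichlet}.

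We claim that $\{u>N\}$ occupies at most half of each ball $B(x_0,\rho)$ with $x_0\in U$. For a sink this is Chebyshev's inequality. Otherwise $b$ has no zero in $\Ob$. Let $e=b(x_0)/|b(x_0)|$, and let $\eta$ be a cut-off, equal to one on a ball of fixed radius about $x_0$, on whose support $b\cdot e\ge c$. Put
\[
v=(u-N/2)_+,\qquad z=(h(u)-h(N/2))_+\ge cN^\gamma v .
\]
By \eqref{eq:kato}, $-\Delta v+\dive(bz)\le|\A u|+Ch(u)$. We test with $\varphi=\rho\,\eta(x)\,\chi(e\cdot(x_0-x)/\rho)$, where $\chi=1+\tanh$. Since $-b\cdot\nabla\varphi\ge c\eta\chi'-C\rho$ and $|\Delta\varphi|\le2\eta\chi'/\rho+C$, we obtain
\[
c\int z\eta\chi'\le\frac C{\rho N^\gamma}\int z\eta\chi'+C(\rho+N^{-\gamma})\Phi .
\]
For large $C_1$ this gives $\int_{B(x_0,\rho)}z\le C\rho\Phi$. As $z\ge cN^{1+\gamma}$ on $\{u>N\}$, the claim follows. We now apply Poincar\'e's inequality to $\beta(u)$ on such balls, and sum over a covering of $U$ with bounded overlap. This proves \eqref{eq:poincare}.
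\end{proof}

\begin{thm}[Global existence]\label{thm:global}
Let $\Lambda$ be hyperbolic, and assume that $d\le3$ or $\dim\Lambda<3$. If $\int_\Omega\delta^{-2/\gamma}=+\infty$, then every classical solution is global and uniformly bounded.
\end{thm}

\begin{proof}
The divergence of the integral gives $2/\gamma\ge d-\dim\Lambda$. In each case we therefore have $\sigma>0$, and we can fix
\[
\frac\gamma2<a<\min\Big\{\gamma,\frac{1+\gamma}n\Big\}.
\]
Also $\dim E^u\le1$, because $\Lambda$ contains its weak unstable manifolds and is not open.

\step{Step 1: it suffices to bound $\int h(f)$} Suppose that $\int h(f(t))$ is bounded on $[t_0,T^*)$. By \eqref{eq:lip}, Lemma \ref{lem:level} applies to $f(t)$ with a fixed $\Phi$. For large $N$ we may take $\rho=N^{-a}$ in \eqref{eq:poincare}, and $\{f>N\}\subset U$ by Lemma \ref{lem:barrier}. Multiplying by $N^{p+2a-2}$ and summing over dyadic $N$, we get for every $p\ge2$
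\[
\int f^{p+2a}\le C+C\int f^{p-2}|\nabla f|^2 .
\]
We now test the equation with $f^{p-1}$ and treat the drift as in the proof of \eqref{eq:dirichlet}. Since $2a>\gamma$,
\[
\frac d{dt}\int f^p\le-c\int f^{p-2}|\nabla f|^2+C\int(f^p+f^{p+\gamma})\le C-c\int f^{p+2a}.
\]
All $L^p$ norms of $f$ with $p<\infty$ are thus bounded in time. By \eqref{eq:duhamel}, $f$ is bounded, and so $T^*=\infty$.

\step{Step 2: the singular set} Assume, for a contradiction, that $f_k=f(t_k)$ and $w_k=h(f_k)$ satisfy $\int w_k\to\infty$ for some times $t_k\in[t_0,T^*)$. Recall that $\int f_k=M$ and $\|\A f_k\|_1\le L$. Passing to a subsequence, we may assume that the integral of $w_k$ over each rational ball has a limit in $[0,\infty]$. Let
\[
S=\Big\{x\in\Ob:\ \int_{B(x,r)\cap\Omega}w_k\to\infty\ \text{ for every }r>0\Big\}.
\]
This set is compact and nonempty, and $w_k$ is bounded in $L^1$ on compact sets disjoint from it. By Lemma \ref{lem:barrier}, $S\subset\Lambda$. For smooth $\psi$ supported near $\Lambda$, and $|s|\le1$,
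\[
\frac d{ds}\int w_k\,\psi\circ\phi_s=-\int f_k\,\Delta(\psi\circ\phi_s)-\int(\A f_k)\,\psi\circ\phi_s
\]
is bounded uniformly in $k$. Hence $S$ is invariant under the flow.

\step{Step 3: a lower bound near $S$} Let $\T_r(x)$ be the $r$-neighbourhood of the arc $\{\phi_sx:0\le s\le1\}$. For $x\in\Lambda$ its volume is of order $r^n$. We claim that there are $c,r_0>0$ such that
\begin{equation}\label{eq:lower}
\big|\{f_k>cr^{-2/\gamma}\}\cap\T_r(x)\big|\ge cr^n\qquad\text{for }x\in S,\ r\le r_0,\ k\ge k(r).
\end{equation}

Choose $c_1$ with $\phi_s(B(x,c_1r))\subset\T_{r/2}(x)$ for $0\le s\le1$. Let $\Phi=Ar^{-\sigma}$, where $A$ will be large. Since $S$ is compact, for $k\ge k(r)$ and every $x\in S$ there is a smooth $q$, supported in $B(x,c_1r)$, with $0\le q\le w_k$ and $\int q=\Phi$. For a large constant $K$ depending only on $b$, let $u\ge0$ solve
\[
\A u+Kh(u)=Kq,\qquad\B u=0 .
\]
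Such a solution is the increasing limit of the corresponding parabolic flow started from zero, because large constants are supersolutions. We have $\int h(u)=\Phi$, so $\|\A u\|_1\le2K\Phi$. Applying \eqref{eq:kato2} to $u$ and $f_k$ gives
\begin{equation}\label{eq:defect}
K\int(h(u)-w_k)_+\le L .
\end{equation}

We show that much of $h(u)$ remains in the tube. Let $\mathbf 1_{\T_{r/2}(x)}\le\psi\le\mathbf 1_{\T_r(x)}$, with $|D^i\psi|\le Cr^{-i}$. Let $\chi=1-\zeta(V/\rho_0)$, where $V$ is an energy and $2\rho_0<\min_{\partial\Omega}V$. Then $\chi$ vanishes near $\partial\Omega$, equals one near $\Lambda$, and satisfies $b\cdot\nabla\chi\ge0$. Set
\[
\varphi=\chi\int_0^\infty Ke^{-Ks}\,\psi\circ\phi_s\,ds .
\]
We have $K\varphi-b\cdot\nabla\varphi\le K\psi$, and $\varphi\ge1/2$ on the support of $q$. The derivatives of $\phi_{\pm s}$ grow at most exponentially, so $\|\Delta\varphi\|_{1+1/\gamma}\le Cr^{n(1-\theta)-2}$ if $K$ is large. Testing the equation for $u$ with $\varphi$ and using $\|u\|_{1+\gamma}\le\Phi^\theta$, we obtain
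\[
\int_{\T_r(x)}h(u)\ge\frac\Phi2-C\Phi^\theta r^{n(1-\theta)-2}=\Big(\frac A2-CA^\theta\Big)r^{-\sigma}\ge\frac\Phi4,
\]
once $A$ is fixed large enough.

Next we discard the high and the low levels of $u$. Take $N=2^ir^{-2/\gamma}$ and $\rho=2^{-ai}r$. By the choice of $a$, the conditions of Lemma \ref{lem:level} hold for small $r$ and all $i\ge i_0$, with $i_0$ independent of $r$. The lemma gives
\[
\int_{\{2N<u\le4N\}\cap U}h(u)\le C\rho^2N^\gamma\Phi=C\,2^{-(2a-\gamma)i}\,\Phi .
\]
For large $i_0$ the sum over $i\ge i_0$ is at most $\Phi/16$. For small $c_2$, the part of $\T_r(x)$ where $u<c_2r^{-2/\gamma}$ also contributes at most $\Phi/16$. Therefore $c_2r^{-2/\gamma}\le u\le Cr^{-2/\gamma}$ on a subset of $\T_r(x)$ of measure at least $cr^n$. By \eqref{eq:defect}, the part of this subset where $f_k\le\frac12c_2r^{-2/\gamma}$ has measure at most $CLr^{n+\sigma}$. This proves \eqref{eq:lower}.

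Suppose now that $S=\Lambda$, and let $G=\{f_k>cr^{-2/\gamma}\}$. Then $|G\cap\T_{Cr}(y)|\ge cr^n$ whenever $\delta(y)<r$. For fixed $z$, the set of such $y$ with $z\in\T_{Cr}(y)$ has measure at most $Cr^n$. Integrating in $y$ we find $|G|\ge c\,|\{\delta<r\}|$. For large $k$ this holds at any finite number of dyadic radii $r\le r_0$ simultaneously. Hence
\[
M\ge c\sum_{r\text{ dyadic},\ r\le r_0}r^{-2/\gamma}\,|\{\delta<r\}|=+\infty,
\]
a contradiction.

It remains to prove that $S=\Lambda$. For a sink or a limit cycle this follows from invariance. From now on $\dim E^u=1$, and we assume that $S\ne\Lambda$.

\step{Step 4: coordinates along an orbit} Given $x\in\Lambda$, put $\xi(s)=\phi_sx$ and $J_0(s)=|b(\xi(s))|$. Let $F(s):\R^n\to b(\xi(s))^\perp$ be isometries with $\dot F(s)y$ parallel to $b(\xi(s))$. The map $(s,y)\mapsto\xi(s)+F(s)y$ is a local diffeomorphism on $\{|y|<c\}$, and we use it to pull back functions and equations. A piece of length $l\ge1$ covers each point at most $Cl$ times, and $\{-1<s<2,\ |y|<r\}$ covers $\T_r(x)$. The metric becomes $J^2ds^2+dy^2$ with $J=J_0+O(|y|)$, and
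\begin{equation}\label{eq:coord}
\begin{aligned}
b\cdot\nabla&=(1+O(|y|))\,\partial_s+\big(B(s)y+O(|y|^2)\big)\cdot\nabla_y,\\
\Delta&=\Delta_y+J^{-2}\partial_s^2+O(1)\cdot\nabla_{s,y},
\end{aligned}
\end{equation}
where $B=F^TDb(\xi)F$. All coefficients have bounded derivatives, uniformly in $x$.

The propagator of $\dot y=By$ is $\Psi(s,s')=F(s)^TD\phi_{s-s'}F(s')$. It preserves the splitting $y=y^++y^-$ induced by $E^u$ and $E^s$. Let $e(s)$ be a unit vector in the unstable line, with $\Psi(s,0)e(0)=\lambda(s)e(s)$ and $\lambda>0$. For $s\ge s'$,
\begin{equation}\label{eq:psi}
\frac{\lambda(s)}{\lambda(s')}\ge ce^{c(s-s')},\qquad\|\Psi(s,s')\|\le C\frac{\lambda(s)}{\lambda(s')},\qquad|\Psi(s,s')y^-|\le Ce^{-c(s-s')}|y| .
\end{equation}
The quadratic form
\[
\|y\|_s^2=|y^+|^2+\lambda(s)^2\int_s^\infty\frac{|\Psi(s',s)y^-|^2}{\lambda(s')^2}\,ds'
\]
is comparable to $|y|^2$, and its coefficients have bounded derivatives in $s$. Along solutions of $\dot y=By$, the ratio $\|y\|_s/\lambda(s)$ does not increase.

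\step{Step 5: an upper bound on orbits which move away from $S$} We claim that for every $\eta>0$ there are $c_\eta,C_\eta>0$ such that, for $x\in\Lambda$ and $\bar s\ge2$,
\begin{equation}\label{eq:upper}
\dist(\phi_{\bar s}x,S)\ge\eta,\quad\rho=\frac{c_\eta}{\lambda(\bar s)}\qquad\Longrightarrow\qquad\sup_k\int_{\T_\rho(x)}w_k\le C_\eta\,\rho^{-\sigma}.
\end{equation}

For $-2\le s\le\bar s+1$ put
\[
R(s)=C_2\,\rho\lambda(s)\exp\Big(C_3\,\rho\int_{-2}^s\lambda\Big),\qquad Q=\frac{\|y\|_s^2}{R(s)^2}.
\]
We choose $C_2$ so that $Q\le1$ for $-1\le s\le2$ and $|y|\le\rho$. By \eqref{eq:coord},
\[
b\cdot\nabla Q\le(C|y|-2C_3\rho\lambda)\,Q .
\]
Take $C_3$ large, and then $c_\eta$ so small that the exponential in $R$ is at most $2$. Then $b\cdot\nabla Q\le0$ where $Q\le2$.

Let $\psi=1-\zeta(Q)$ and $\varphi=\chi(s)\psi$. Here $\chi\ge0$ is supported in $[-2,\bar s+1]$, is bounded in $C^2$, and satisfies $\chi'(s)=(s+2)^m(s+3)^{-m-2}$ on $[-2,\bar s]$. For $s\le\bar s$, \eqref{eq:zeta} gives
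\[
b\cdot\nabla\varphi\ge\tfrac12\chi'\psi,\qquad|\Delta\varphi|\le CR^{-2}(s+3)^2(\chi'\psi)^\theta .
\]
We use these bounds in the identity
\[
\int w_k\,b\cdot\nabla\varphi=-\int f_k\Delta\varphi-\int\varphi\,\A f_k .
\]
By Young's inequality, the part of $\int f_k|\Delta\varphi|$ with $s\le\bar s$ is at most
\[
\frac14\int_{\{s\le\bar s\}}w_k\chi'\psi+C\int_{-2}^{\bar s}R^{-\sigma}(s+3)^{2+2/\gamma}\,ds\le\frac14\int_{\{s\le\bar s\}}w_k\chi'\psi+C\rho^{-\sigma}.
\]
For $s\ge\bar s$ the radius $R$ is of order $c_\eta$. Since $S$ is invariant, this part of the support of $\varphi$ stays at distance $c\eta$ from $S$ if $c_\eta$ is small. Its contribution is thus bounded by a constant depending on $\eta$. Finally $\int\varphi|\A f_k|\le CL\bar s\le C\rho^{-\sigma}$. As $\chi'\ge c$ on $[-1,2]$, we obtain \eqref{eq:upper}.

\step{Step 6: comparison with a Barenblatt profile} Now fix $x\in S$. For $s\ge-2$ let the symmetric matrix $\Sigma(s)$ solve
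\[
\dot\Sigma=B\Sigma+\Sigma B^T+\alpha\,\mathrm{Id},\qquad\alpha=\frac4\gamma\big(J_0\sqrt{\det\Sigma}\big)^{1-\theta},\qquad\Sigma(-2)=\mathrm{Id},
\]
and put
\[
\Gamma(s,y)=\frac{(1+y\cdot\Sigma^{-1}y)^{-1-1/\gamma}}{J_0\sqrt{\det\Sigma}} .
\]
Then $\nabla_y\Gamma^\theta=-\frac\alpha2\Gamma\,\Sigma^{-1}y$, and the density $J_0\Gamma$ is transported by the linear field $(B+\frac\alpha2\Sigma^{-1})y$. Hence
\begin{equation}\label{eq:barenblatt}
\partial_s(J_0\Gamma)+\dive_y(J_0\Gamma\,By)=J_0\Delta_y\Gamma^\theta .
\end{equation}
The mass $\int J_0\Gamma\,dy$ is constant, and it is finite because $\sigma>0$.

We have $\alpha\le C\|\Sigma\|^\beta$ with $\beta=n/(n+\sigma)<1$, and
\[
\Sigma(s)=\Psi(s,-2)\Psi(s,-2)^T+\int_{-2}^s\alpha(s')\Psi(s,s')\Psi(s,s')^T\,ds' .
\]
By \eqref{eq:psi}, the running maximum $X$ of $\|\Sigma\|/\lambda^2$ satisfies $X\le C+CX^\beta$. So $\Sigma$ is global, and the same formula gives
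\[
\|\Sigma\|\le C\lambda^2,\qquad e\cdot\Sigma e\ge c\lambda^2,\qquad e'\cdot\Sigma e'\le C\lambda^{2\beta}\quad\text{for unit vectors }e'\perp e .
\]
For large $s_0$ let $I=[s_0+\frac13,s_0+\frac23]$. Under the measures $J_0\Gamma(s,y)\,dy$, uniformly in $s\in I$, the variable $y/\lambda(s_0)$ therefore has the following properties.
\begin{itemize}
\item[(B1)] It is tight, uniformly in $s_0$.
\item[(B2)] Its component along $e(s)$ has a density bounded independently of $s_0$.
\item[(B3)] Its component orthogonal to $e(s)$ tends to zero in measure as $s_0\to\infty$.
\end{itemize}

Let $g=r^{-2/\gamma}\,\Gamma(s,y/r)^\theta$. We claim that there is $c_*>0$, independent of $s_0$, such that
\begin{equation}\label{eq:spread}
\int_{\{s\in I,\ |y|<2R_0r\}}\min\{w_k,h(g)\}\ge c_*\,r^{-\sigma}
\end{equation}
if $R_0=R_0(s_0)$ is large, $r$ is small and $k\ge k(r)$.

By \eqref{eq:coord} and \eqref{eq:barenblatt}, the integral of $|\A g|$ over $\{-2\le s\le s_0+1,\ |y|<2R_0r\}$ is $o(r^{-\sigma})$ as $r\to0$. The same holds for $|\A f_k|$, whose integral is bounded. By \eqref{eq:kato}, the function $v=\min\{f_k,g\}$ satisfies $\A v\ge-|\A f_k|-|\A g|$. We test this with $\chi(s)\psi(y)$, where $\psi=1-\zeta(|y|/(R_0r))$. The function $\chi\ge0$ is supported in $[-2,s_0+1]$, is bounded in $C^2$ independently of $s_0$, satisfies $\chi'\ge c$ on $[-1,2]$, and decreases only on $I$. In the terms which contain derivatives of $\psi$ we use $v\le g$ and the decay of $\Gamma$. The result is
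\[
\int h(v)\,\chi'\psi\le\big(C(s_0)R_0^{-\sigma}+o(1)\big)\,r^{-\sigma}.
\]
On $\{-1<s<2,\ |y|<r\}$ we have $g\ge cr^{-2/\gamma}$. By \eqref{eq:lower}, this region contributes at least $cr^{-\sigma}$ to the left side. The only negative contribution comes from $s\in I$, and \eqref{eq:spread} follows.

\step{Step 7: $S$ is the whole attractor} We first note that $S$ meets every strong unstable curve in a set of length zero. Recall that, by (H1), the flow expands a short unstable arc to unit length with bounded distortion. If the intersection had a density point, then expanding small arcs around it and passing to a limit would give an unstable arc contained in $S$. By (H1), this arc would meet the weak stable manifold of a point with dense forward orbit. We would then have $S=\Lambda$, contrary to our assumption. By compactness, the length of $\{\dist(\cdot,S)<\eta\}$ in an unstable arc of unit length is therefore at most $\omega(\eta)$, where $\omega(\eta)\to0$ as $\eta\to0$.

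Put $\ell=r\lambda(s_0)$, and let $z(\cdot)$ parametrise the unstable curve through $z(0)=\xi(s_0)$ by arc length. Fix $R_1>1$ and $\eta>0$. Let $\bar s$ be the first time at which the image of the arc $\{z(\ell\vartheta):|\vartheta|\le R_1\}$ has unit length. Call $\vartheta\in[-R_1,R_1]$ \emph{good} if $\dist(\phi_{\bar s}z(\ell\vartheta),S)\ge\eta$. By bounded distortion, the other values have measure at most $CR_1\omega(\eta)$, and the expansion up to time $\bar s$ is comparable to $1/(R_1\ell)$ at every point of the arc. So \eqref{eq:upper} gives $c_4,C_4>0$, depending only on $R_1$ and $\eta$, such that for small $r$
\begin{equation}\label{eq:good}
\sup_k\int_{\T_{c_4\ell}(z(\ell\vartheta))}w_k\le C_4\,\ell^{-\sigma}\qquad\text{for every good }\vartheta .
\end{equation}

As $r\to0$, the orbit of $z(\ell\vartheta)$ crosses each section $s\in I$, at a time in $(0,1)$, at the point
\[
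y=\ell\big(\kappa(s)\,\vartheta\,e(s)+o(1)\big),\qquad c\le|\kappa(s)|\le C .
\]
Hence, for small $r$, the region
\[
G=\big\{(s,y):\ s\in I,\ \ |y/\ell-\kappa(s)\vartheta e(s)|<c_4/2\ \text{ for some good }\vartheta\big\}
\]
is covered by at most $CR_1/c_4$ of the tubes in \eqref{eq:good}. It follows that
\[
\int_Gw_k\le C_5\,\lambda(s_0)^{-\sigma}r^{-\sigma},\qquad C_5=C_5(R_1,\eta).
\]

We now choose the constants. We take $R_1$ large, using (B1), then $\eta$ small, using (B2), and then $s_0$ large, using (B3). In this way the part of the domain in \eqref{eq:spread} which lies outside $G$ carries at most $\frac13c_*r^{-\sigma}$ of the integral of $h(g)$, for all small $r$. Increasing $s_0$, we also have $C_5\lambda(s_0)^{-\sigma}\le\frac13c_*$. The left side of \eqref{eq:spread} is then at most $\frac23c_*r^{-\sigma}$, which is a contradiction. Thus $S=\Lambda$, and the theorem follows from Step 3.
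\end{proof}

\section{Critical exponent and asymptotic behaviour}\label{sec:asymptotic}

We can now prove the criterion \eqref{eq:criterion}. By a steady state we mean a classical one.

\begin{thm}[Sharp criterion]\label{thm:criterion}
Let $\Lambda$ be hyperbolic, and assume that $d\le3$ or $\dim\Lambda<3$. For every $\gamma>0$ the following are equivalent.
\begin{itemize}
\item[(i)] $\int_\Omega\dist(x,\Lambda)^{-2/\gamma}\,dx=+\infty$.
\item[(ii)] Every classical solution of \eqref{eq:main} is global.
\item[(iii)] There is a steady state of every mass $M>0$.
\item[(iv)] Every classical solution is global and converges exponentially in $L^1$ to the unique steady state of the same mass.
\end{itemize}
If they fail, all the conclusions of Theorem \ref{thm:condensation} hold. In particular they hold for $\gamma<\gamma_c$, while for $\gamma>\gamma_c$ every solution of large mass condenses in finite time on the SRB measure.
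\end{thm}

\begin{proof}
If (i) fails, Theorem \ref{thm:condensation} applies by \eqref{eq:hypenergy}. Then no classical solution of mass $M>C_0$ is global, so (ii) and (iii) fail. Clearly (iv) implies (ii) and (iii).

Assume (i). By Theorem \ref{thm:global} all solutions are bounded. The difference of two bounded solutions solves a linear equation $\partial_tz=\dive(\nabla z-\beta z)$ with zero flux and bounded $\beta$. By conservation of mass and the parabolic Harnack inequality up to the boundary, the fundamental solution of this equation over unit time is bounded below by a positive constant. If the two masses agree, $\|z\|_1$ therefore decreases by a fixed factor in each unit of time. Applied to $f$ and its time translates, this gives exponential convergence to a steady state. Applied to two steady states, it gives uniqueness. This proves (iv). The statement on the SRB measure is Theorem \ref{thm:srb}.
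\end{proof}

\begin{corollary}[Critical mass]
Under the same assumptions there is $M_c\in(0,\infty]$ such that each mass $M<M_c$ is carried by exactly one steady state, and every solution of mass $M>M_c$ is unbounded. Moreover, $M_c<\infty$ if and only if $\dist(\cdot,\Lambda)^{-2/\gamma}\in L^1(\Omega)$.
\end{corollary}

\begin{proof}
Let $M_c$ be the supremum of the masses of steady states. The preceding proof shows that every bounded solution converges to a steady state, which is unique for its mass. Small data give bounded solutions. Indeed, as long as $f\le1$ we have $h(f)\le2f$, and \eqref{eq:duhamel} gives $\|f\|_\infty\le C\|f_I\|_\infty$. So $M_c>0$. A solution which starts below a steady state stays below it, so every mass below $M_c$ is attained. The last assertion is Theorem \ref{thm:criterion}.
\end{proof}

\begin{example}[Three space dimensions]
Here $\gamma_c=2/3$ for a sink and $\gamma_c=1$ for a limit cycle, and in both cases solutions are global at $\gamma=\gamma_c$. A strange hyperbolic attractor, such as a suspended Plykin attractor, contains surfaces and has $\gamma_c\ge2$. For the physical exponent $\gamma=1$, therefore, bosons in three dimensions condense on a hyperbolic attractor only if it is a point.
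\end{example}

\begin{remark}[What is not proved]
Our results hold for every measure solution, but we do not prove that the limit is independent of the sequence $N\to\infty$. We prove blow-up in finite time for $M>C_0$, and only unboundedness for $M_c<M\le C_0$. Finally, the assumption that $d\le3$ or $\dim\Lambda<3$ enters only through Theorem \ref{thm:global}, where it gives $\sigma>0$ and $\dim E^u\le1$. We do not know whether \eqref{eq:criterion} holds without it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Am} H. Amann, \emph{Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems}, in: Function Spaces, Differential Operators and Nonlinear Analysis, Teubner, 1993, 9--126.

\bibitem{BGT} N. Ben Abdallah, I. M. Gamba, G. Toscani, \emph{On the minimization problem of sub-linear convex functionals}, Kinet. Relat. Models 4 (2011), 857--871.

\bibitem{BL} S. Bianchini, G. M. Leccese, \emph{Existence and blow-up for non-autonomous scalar conservation laws with viscosity}, arXiv:2311.09982.

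\bibitem{BR} R. Bowen, D. Ruelle, \emph{The ergodic theory of Axiom A flows}, Invent. Math. 29 (1975), 181--202.

\bibitem{BFZ} S. Buccheri, F. Farroni, G. Zecca, \emph{Well-posedness results for superlinear Fokker--Planck equations}, arXiv:2601.09341.

\bibitem{CCLR} J. A. Ca\~nizo, J. A. Carrillo, P. Lauren\c cot, J. Rosado, \emph{The Fokker--Planck equation for bosons in 2D: well-posedness and asymptotic behavior}, Nonlinear Anal. 137 (2016), 291--305.

\bibitem{CDT} J. A. Carrillo, M. Di Francesco, G. Toscani, \emph{Condensation phenomena in nonlinear drift equations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 15 (2016), 145--171; arXiv:1307.2275.

\bibitem{CHR} J. A. Carrillo, K. Hopf, J. L. Rodrigo, \emph{On the singularity formation and relaxation to equilibrium in 1D Fokker--Planck model with superlinear drift}, Adv. Math. 360 (2020), 106883.

\bibitem{CV} E. Chasseigne, J. L. V\'azquez, \emph{Theory of extended solutions for fast-diffusion equations in optimal classes of data. Radiation from singularities}, Arch. Ration. Mech. Anal. 164 (2002), 133--187.

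\bibitem{DO} A. Douady, J. Oesterl\'e, \emph{Dimension de Hausdorff des attracteurs}, C. R. Acad. Sci. Paris 290 (1980), 1135--1138.

\bibitem{FH} T. Fisher, B. Hasselblatt, \emph{Hyperbolic Flows}, European Mathematical Society, 2019.

\bibitem{HP} M. A. Herrero, M. Pierre, \emph{The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$}, Trans. Amer. Math. Soc. 291 (1985), 145--158.

\bibitem{Ho} K. Hopf, \emph{Singularities in $L^1$-supercritical Fokker--Planck equations: a qualitative analysis}, Ann. Inst. H. Poincar\'e C 41 (2024), 357--403.

\bibitem{Hu} B. R. Hunt, \emph{Maximum local Lyapunov dimension bounds the box dimension of chaotic attractors}, Nonlinearity 9 (1996), 845--852.

\bibitem{KQ} G. Kaniadakis, P. Quarati, \emph{Classical model of bosons and fermions}, Phys. Rev. E 49 (1994), 5103--5110.

\bibitem{Ki} Yu. Kifer, \emph{On small random perturbations of some smooth dynamical systems}, Math. USSR Izv. 8 (1974), 1083--1107.

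\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, American Mathematical Society, 1968.

\bibitem{LKKK} G. A. Leonov, N. V. Kuznetsov, N. A. Korzhemanova, D. V. Kusakin, \emph{Lyapunov dimension formula for the global attractor of the Lorenz system}, Commun. Nonlinear Sci. Numer. Simul. 41 (2016), 84--103.

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{To} G. Toscani, \emph{Finite time blow up in Kaniadakis--Quarati model of Bose--Einstein particles}, Comm. Partial Differential Equations 37 (2012), 77--87.

\bibitem{VWKE} D. Vorberg, W. Wustmann, R. Ketzmerick, A. Eckardt, \emph{Generalized Bose--Einstein condensation into multiple states in driven-dissipative systems}, Phys. Rev. Lett. 111 (2013), 240405.

\bibitem{Yo} L.-S. Young, \emph{Stochastic stability of hyperbolic attractors}, Ergodic Theory Dynam. Systems 6 (1986), 311--319.

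\end{thebibliography}

\end{document}
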